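\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}
\newtheorem*{ThmP}{Theorem 1$'$}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem*{NMT}{Theorem}

\begin{document}
\title[A short proof of Bessonov's duality theorem]{A short proof of Bessonov's duality theorem for coinvariant subspaces of $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be a one-component inner function with Clark measure $\sigma_\alpha$. R.~V.~Bessonov proved that $(K^1_\theta\cap zH^1)^*=\bmo(\sigma_\alpha)$. We give a short proof, which reduces this formula to the classical theorem of Fefferman by moving one integral from the unit circle to a fixed sawtooth curve. The constants depend only on the supremum of $|\theta''|/|\theta'|^2$ on the circle, so the dimension-free $\bmo$ estimate for finite Hankel matrices follows at once.
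\end{abstract}

\maketitle

\section{Introduction}\label{s1}
Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the Lebesgue probability measure on $\T$. A non-constant inner function $\theta$ in $\D$ determines the coinvariant subspaces
$$
K^p_\theta=H^p\cap\bar z\theta\ov{H^p},\qquad 1\le p\le\infty,
$$
of the Hardy spaces. Following B.~Cohn \cite{Co}, one calls $\theta$ \emph{one-component} if the set $\{z\in\D:|\theta(z)|<\delta\}$ is connected for some $\delta\in(0,1)$. For such $\theta$, R.~V.~Bessonov \cite{Be} identified the dual of $K^1_\theta\cap zH^1$ with a discrete $\bmo$ space. The purpose of this note is to give a simpler proof of his theorem.

\subsection{Clark measures and bounded mean oscillation}
Write $P_z(\xi)=(1-|z|^2)/|\xi-z|^2$ for the Poisson kernel. Given $\alpha\in\T$, the Clark measure $\sigma_\alpha$ of $\theta$ is the positive measure on $\T$ defined by
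\begin{equation}\label{eq:clark}
\Re\frac{\alpha+\theta(z)}{\alpha-\theta(z)}=\int_\T P_z\,d\sigma_\alpha,\qquad z\in\D.
\end{equation}
If $\theta$ is one-component, then $\sigma_\alpha$ is discrete and the functions in $K^1_\theta$ are analytic at each of its mass points, see Section \ref{s21}.

For a finite positive measure $\mu$ on $\T$, the space $\bmo(\mu)$ consists of all $b\in L^1(\mu)$ with finite seminorm
$$
\|b\|_{\mu^*}=\sup_\Delta\frac1{\mu(\Delta)}\int_\Delta|b-\langle b\rangle_{\Delta}|\,d\mu,
\qquad \langle b\rangle_{\Delta}=\frac1{\mu(\Delta)}\int_\Delta b\,d\mu .
$$
The supremum is over the arcs $\Delta$ with $\mu(\Delta)>0$, and $\T$ counts as an arc. For $\mu=m$ we write $\bmo(\T)$ and $\|\cdot\|_*$.

\subsection{The main result}
The following is Theorem 2 of \cite{Be}.

\begin{Thm}\label{t1}
Let $\theta$ be a one-component inner function and let $\alpha\in\T$. For $b\in\bmo(\sigma_\alpha)$ put
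$$
\Phi_b(F)=\int_\T Fb\,d\sigma_\alpha,\qquad F\in K^1_\theta\cap zH^\infty .
$$
\begin{itemize}
\item[(i)] Every continuous linear functional on $K^1_\theta\cap zH^1$ agrees on $K^1_\theta\cap zH^\infty$ with $\Phi_b$ for some $b\in\bmo(\sigma_\alpha)$.
\item[(ii)] For every $b\in\bmo(\sigma_\alpha)$ the functional $\Phi_b$ is densely defined and continuous on $K^1_\theta\cap zH^1$, and $c_1\|b\|_{\sigma_\alpha^*}\le\|\Phi_b\|\le c_2\|b\|_{\sigma_\alpha^*}$.
\end{itemize}
The constants $c_1,c_2>0$ depend only on the number $A$ in \eqref{eq:A} below.
\end{Thm}

A \emph{$\mu$-atom} is a function $a$ vanishing off an arc $\Delta$ and satisfying $|a|\le1/\mu(\Delta)$ and $\int a\,d\mu=0$. The sums $\sum\lambda_ka_k$ of $\mu$-atoms with $\sum|\lambda_k|<\infty$ form the Banach space $H^1_{at}(\mu)$, normed by the infimum of $\sum|\lambda_k|$. We also recover the atomic form of the theorem, \cite[Theorem 2$'$]{Be}.

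\begin{ThmP}
Under the same assumptions, restriction to the mass points of $\sigma_\alpha$ is an isomorphism of $K^1_\theta\cap zH^1$ onto $H^1_{at}(\sigma_\alpha)$.
\end{ThmP}

For the Paley--Wiener space these results go back to C.~Eoff \cite{Eo} and to S.~Boza and M.~Carro \cite{BC}. That case was studied further by C.~Bellavita and M.~Peloso \cite{BP}. A description of $(K^1_\theta\cap zH^1)^*$ of a different kind, valid for all inner functions, is due to R.~O'Loughlin \cite{OL}. For general one-component $\theta$, the only earlier proof of Theorem \ref{t1} that we know is the one in \cite{Be}.

The difficult point is the upper bound for $\|\Phi_b\|$. In \cite{Be} it is deduced from Theorem 1$'$. For each function $F$ and each level of its maximal function one builds a Lusin--Privalov contour and corrects it so as to avoid the set where $|\alpha-\theta|$ is small. That set is located by means of local estimates for $\theta$ and a covering theorem of Cohn. A Calder\'on--Zygmund decomposition then splits $F$ into atoms.

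We estimate $\Phi_b$ directly. Let $\alpha=1$. The points where $\theta=-1$ cut the circle into arcs, each containing one mass point of $\sigma_1$, so $b$ extends to a step function $u\in\bmo(\T)$. By Fefferman's theorem, $u$ differs from an analytic function $h$ by a bounded function. On each of our arcs $u-h$ is a constant minus $h$, hence it continues analytically into the disk. The integral over this arc can therefore be moved to a tent above it, where $u-h$ is still bounded and $\theta$ stays away from $1$. The tents depend on $\theta$ alone, and no decomposition of $F$ is needed.

From \cite{Be} we keep the proof of part (i), slightly shortened, the reflection $F\mapsto\theta\bar F$, and the idea of integrating $F/(z(1-\theta))$ along curves on which $|1-\theta|$ is bounded below. Lemmas \ref{l1} and \ref{l2} are known, compare \cite[Lemma 5.1]{BD} and \cite[Section 2]{Be}, and Lemma \ref{l4} is a routine step function extension. All of them are proved below. The new step is Lemma \ref{l5}.

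\subsection{Finite Hankel matrices}
Let $\mu_{2n}$ be the uniform probability measure on the roots of unity of order $2n$. The choice $\theta=z^{2n}$ in Theorem \ref{t1} gives \cite[Corollary 1]{Be}.

\begin{Cor}\label{c1}
Let $\Gamma=(\gamma_{j+k})_{0\le j,k\le n-1}$ and $\phi=\sum_{k=0}^{2n-2}\gamma_k\bar z^{k+1}$. Then $\|\Gamma\|$ and $\|\phi\|_{\mu_{2n}^*}$ are comparable, with absolute constants.
\end{Cor}

Bessonov does not use Fefferman's theorem. He recovers the classical $\bmo$ criterion for Hankel operators on $H^2$ from Corollary \ref{c1}, and remarks that he found no simple argument in the opposite direction \cite[Section 4]{Be}. By Nehari's theorem, that criterion is a form of Fefferman's theorem. Our proof takes it as known and supplies such an argument.

\section{Proof of Theorem \ref{t1}}\label{s2}

\subsection{Preliminaries}\label{s21}
Replacing $\theta$ by $\bar\alpha\theta$, we assume that $\alpha=1$. Put $\sigma=\sigma_1$ and $X^p=K^p_\theta\cap zH^p$, and note that $X^\infty=K^1_\theta\cap zH^\infty$. Let $\rho$ be the set of points of $\T$ at which $\theta$ has no analytic continuation.

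Two facts valid for every inner function will be used, see \cite[Chapter 5]{CR}: the functions in $K^1_\theta$ continue analytically across $\T\setminus\rho$, and $K^\infty_\theta$ is dense in $K^1_\theta$. Subtracting multiples of $1-\ov{\theta(0)}\theta\in K^\infty_\theta$, we see that $X^\infty$ is dense in $X^1$. We also need three classical theorems. The first is Theorem 1.11 of \cite{Al}, together with Remark 2 following it.

\begin{NMT}[A.~B.~Aleksandrov]
If $\theta$ is one-component, then $m(\rho)=0$, the function $|\theta'|$ is unbounded on each open arc in $\T\setminus\rho$ having an endpoint in $\rho$, and for some constant $A$
\begin{equation}\label{eq:A}
|\theta''|\le A|\theta'|^2\quad\text{on }\T\setminus\rho .
\end{equation}
\end{NMT}

\begin{NMT}[D.~N.~Clark \cite{Cl}]
The operator
\begin{equation}\label{eq:T}
Tf(z)=(1-\theta(z))\int_\T\frac{f(\xi)}{1-\bar\xi z}\,d\sigma(\xi),\qquad z\in\D,
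\end{equation}
maps $L^2(\sigma)$ unitarily onto $K^2_\theta$.
\end{NMT}

The third theorem collects two standard properties of $\bmo(\T)$, see \cite[Chapter VI, Theorem 1.2 and Corollary 4.5]{Ga}. Here $u(z)=\int uP_z\,dm$.

\begin{NMT}[C.~Fefferman, A.~Garsia]
There is an absolute constant $C$ such that for every $u\in\bmo(\T)$
\begin{align}
&\|u-h\|_{L^\infty(\T)}\le C\|u\|_*\quad\text{for some }h\in H^2,\label{eq:F}\\
&\int_\T|u-u(z)|P_z\,dm\le C\|u\|_*\quad\text{for all }z\in\D.\label{eq:G}
\end{align}
\end{NMT}

The constants implied by the signs $\lesssim$ and $\asymp$ will depend only on $A$. A connected component of the set $\{\zeta\in\T\setminus\rho:\theta(\zeta)\ne-1\}$ will be called a \emph{cell}.

\begin{Lem}\label{l1}
The cells cover almost all of $\T$. Each cell $I$ is an open arc with endpoints outside $\rho$, the function $\theta$ maps it diffeomorphically onto $\T\setminus\{-1\}$, and $|\theta'|\asymp1/m(I)$ on $\ov I$. In particular, at each endpoint $I$ adjoins a cell of comparable length.
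\end{Lem}

\begin{proof}
On a component of $\T\setminus\rho$ write $\theta(e^{it})=e^{i\varphi(t)}$. Then $\varphi'=|\theta'|>0$, and \eqref{eq:A} gives $|(\log\varphi')'|\le A\varphi'$. Hence
$$
|\log\varphi'(t)-\log\varphi'(s)|\le A|\varphi(t)-\varphi(s)| .
$$
If $\rho\ne\emptyset$, then $\varphi'$ is unbounded near both ends of the component, and therefore so is $\varphi$. If $\rho=\emptyset$, then $\theta$ is a finite Blaschke product. In either case the points where $\theta=-1$ cut the component into arcs $I$ along which $\varphi$ increases by exactly $2\pi$. On $\ov I$ the function $|\theta'|$ varies by a factor of at most $e^{2\pi A}$, and $\int_I|\theta'|\,dm=1$.
\end{proof}

Thus every cell $I$ contains exactly one point $\xi_I$ with $\theta(\xi_I)=1$, which we call its \emph{node}. For $0<r<1$ consider the following function on $\T$:
\begin{equation}\label{eq:w}
w_r=\frac{1-r^2}{|1-r\theta|^2}=\frac1{1-r\theta}+\frac{r\bar\theta}{1-r\bar\theta}.
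\end{equation}

\begin{Lem}\label{l2}
We have $\sigma=\sum_I|\theta'(\xi_I)|^{-1}\delta_{\xi_I}$, so that $\sigma(I)\asymp m(I)$ for all cells $I$. If $f$ is continuous on every cell and $\sum_Im(I)\sup_I|f|<\infty$, then
$$
\lim_{r\to1}\int_\T fw_r\,dm=\int_\T f\,d\sigma .
$$
\end{Lem}

\begin{proof}
The substitution $\beta=\theta(\zeta)$ shows that $\int_Ifw_r\,dm$ is the Poisson integral, at the point $r$, of the function $(f/|\theta'|)\circ(\theta|_I)^{-1}$. It is therefore $\lesssim m(I)\sup_I|f|$ in modulus and tends to $f(\xi_I)/|\theta'(\xi_I)|$. By dominated convergence,
$$
\lim_{r\to1}\int_\T fw_r\,dm=\sum_If(\xi_I)/|\theta'(\xi_I)| .
$$
For $f=P_z$ the integral on the left equals $\Re\frac{1+r\theta(z)}{1-r\theta(z)}$. Comparison with \eqref{eq:clark} identifies $\sigma$.
\end{proof}

Letting $z\to\xi_I$ in \eqref{eq:T} and using $\xi_I\theta'(\xi_I)=|\theta'(\xi_I)|$, we find that $Tf(\xi_I)=f(\xi_I)$ for every $f\in L^1(\sigma)$. Also, $Tf(0)=0$ precisely when $\int f\,d\sigma=0$.

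\subsection{Proof of part (i)}
\begin{Lem}\label{l3}
If $a$ is a $\sigma$-atom, then $Ta\in X^2$ and $\|Ta\|_{L^1(\T)}\lesssim1$.
\end{Lem}

\begin{proof}
The inclusion follows from Clark's theorem. Let $\Delta$ be the arc associated with $a$, and let $Q$ be the closure of the union of the cells whose nodes lie in $\Delta$. Then $Q$ is an arc, and $m(Q)\asymp\sigma(\Delta)$ by Lemma \ref{l2}. Let $\xi_0$ be its center and $2Q$ the concentric arc of twice the length, or $\T$ if $m(Q)\ge1/2$. By Clark's theorem,
$$
\int_{2Q}|Ta|\,dm\le m(2Q)^{1/2}\|a\|_{L^2(\sigma)}\lesssim1 .
$$
Since $\int a\,d\sigma=0$ and $\int|a|\,d\sigma\le1$, for almost all $\zeta\in\T\setminus2Q$ we have
$$
|Ta(\zeta)|\le2\int_Q|a(\xi)|\,\Bigl|\frac1{1-\bar\xi\zeta}-\frac1{1-\bar\xi_0\zeta}\Bigr|\,d\sigma(\xi)\lesssim\frac{m(Q)}{|\zeta-\xi_0|^2}.
$$
The integral of the right-hand side over $\T\setminus2Q$ is $\lesssim1$.
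\end{proof}

Let $\Phi$ be a continuous linear functional on $X^1$. It is continuous on $X^2$ as well, so Clark's theorem provides $b\in L^2(\sigma)$ with $\Phi(F)=\int Fb\,d\sigma$ for all $F\in X^2$. Given an arc $\Delta$ with $\sigma(\Delta)>0$, choose a unimodular function $s$ such that $s(b-\langle b\rangle_\Delta)=|b-\langle b\rangle_\Delta|$. Then $a=(s-\langle s\rangle_\Delta)\chi_\Delta/(2\sigma(\Delta))$ is a $\sigma$-atom, and
$$
\Phi(Ta)=\int_\T ab\,d\sigma=\frac1{2\sigma(\Delta)}\int_\Delta|b-\langle b\rangle_\Delta|\,d\sigma .
$$
By Lemma \ref{l3},
\begin{equation}\label{eq:lower}
\|b\|_{\sigma^*}\le2\sup\{|\Phi(Ta)|:a\text{ is a $\sigma$-atom}\}\lesssim\|\Phi\| ,
\end{equation}
and part (i) is proved. \qed

\subsection{Preliminaries for the proof of part (ii)}
\begin{Lem}\label{l4}
Let $b\in\bmo(\sigma)$ and $u=\sum_Ib(\xi_I)\chi_I$. Then $\|u\|_*\lesssim\|b\|_{\sigma^*}$.
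\end{Lem}

\begin{proof}
Take an open arc $J$. Let the arc $Q$ be the closure of the union of the cells meeting $J$, and let $c$ be the $\sigma$-mean of $b$ over $Q$. By Lemma \ref{l2},
\begin{equation}\label{eq:Q}
\int_Q|u-c|\,dm\asymp\int_Q|b-c|\,d\sigma\lesssim\|b\|_{\sigma^*}\,m(Q).
\end{equation}
Recall that every cell has neighbours of comparable length on both sides. Suppose that $J$ contains a cell. At most two cells meet $J$ without lying in it, and each of them adjoins a cell contained in $J$. Hence $m(Q)\lesssim m(J)$. If $J$ contains no cell, then $Q$ is made of one cell or of two adjacent cells, and \eqref{eq:Q} gives $|u-c|\lesssim\|b\|_{\sigma^*}$ almost everywhere on $Q$. In both cases $\int_J|u-c|\,dm\lesssim\|b\|_{\sigma^*}m(J)$.
\end{proof}

\begin{Lem}\label{l5}
Let $u\in\bmo(\T)$ take a constant value $u_I$ on each cell $I$. Then for all $H\in zH^\infty$ and $0<r<1$,
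$$
\Bigl|\int_\T\frac{Hu}{1-r\theta}\,dm\Bigr|\lesssim\|u\|_*\|H\|_{L^1(\T)} .
$$
\end{Lem}

\begin{proof}
Take $h$ from \eqref{eq:F}. Over a cell $I=\{e^{it}:t_1<t<t_2\}$ draw the tent
$$
\gamma_I(t)=e^{it-d(t)},\qquad d(t)=\min(t-t_1,\,t_2-t),\qquad t_1<t<t_2 .
$$
We claim that
\begin{equation}\label{eq:tent}
|u_I-h(z)|\lesssim\|u\|_*\quad\text{and}\quad|1-r\theta(z)|\gtrsim1\qquad\text{for }z\in\gamma_I .
\end{equation}
Let $z=\gamma_I(t)$ and $d=d(t)\in(0,\pi]$. The arc $J=\{e^{is}:|s-t|<d\}$ lies in $I$ and shares an endpoint $\eta$ with it. We have $1-|z|^2\ge d/4$, and $|\xi-z|\le2d$ for $\xi\in\ov J$. Thus $P_z\ge1/(16d)$ on $\ov J$. This bound gives both estimates in \eqref{eq:tent}.

First, $\int_JP_z\,dm\ge1/(16\pi)$ and $u=u_I$ on $J$, so $|u_I-u(z)|\lesssim\|u\|_*$ by \eqref{eq:G}. Moreover, $|u(z)-h(z)|\lesssim\|u\|_*$ by \eqref{eq:F}.

Second, Lemma \ref{l2} for the function $-\theta$ gives $\sigma_{-1}\{\eta\}=1/|\theta'(\eta)|$, which is $\asymp m(I)\ge d/\pi$ by Lemma \ref{l1}. Keeping only this point mass in \eqref{eq:clark}, as in Julia's lemma, we get
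$$
\Bigl|\frac{1-\theta(z)}{1+\theta(z)}\Bigr|\ge\int_\T P_z\,d\sigma_{-1}\ge P_z(\eta)\,\sigma_{-1}\{\eta\}\gtrsim1 .
$$
Since $|1-\theta|+|1+\theta|\ge2$, it follows that $|1-\theta(z)|\gtrsim1$. Finally, $|1-\theta|\le|1-r\theta|+(1-r)\le2|1-r\theta|$. This proves \eqref{eq:tent}.

The function $Hh/(1-r\theta)$ belongs to $zH^2$, so its integral over $\T$ vanishes. Therefore
$$
\int_\T\frac{Hu}{1-r\theta}\,dm=\sum_I\int_I\frac{H\,(u_I-h)}{1-r\theta}\,dm
=\sum_I\frac1{2\pi i}\int_{\gamma_I}\frac{H(z)(u_I-h(z))}{1-r\theta(z)}\,\frac{dz}z .
$$
The last equality is Cauchy's theorem for the function $G=H(u_I-h)/(z(1-r\theta))\in H^2$. To justify it, apply the theorem to $G(sz)$ and let $s\uparrow1$, with the radial maximal function of $G$ as a majorant.

Put $H^+(\zeta)=\sup_{0\le s<1}|H(s\zeta)|$. On $\gamma_I$ we have $|dz/z|=\sqrt2\,dt$ and $|H(\gamma_I(t))|\le H^+(e^{it})$. By \eqref{eq:tent}, the modulus of the last sum is
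$$
\lesssim\|u\|_*\sum_I\int_IH^+\,dm=\|u\|_*\|H^+\|_{L^1(\T)}\lesssim\|u\|_*\|H\|_{L^1(\T)},
$$
where we used the Hardy--Littlewood maximal theorem for $H^1$ \cite[Chapter II, Theorem 3.1]{Ga}.
\end{proof}

\subsection{Proof of part (ii)}
Let $b\in\bmo(\sigma)$, let $u$ be its extension from Lemma \ref{l4}, and let $F\in X^\infty$. By the definition of $K^\infty_\theta$, both $F$ and $\widetilde F=\theta\bar F$ lie in $zH^\infty$, and they have the same modulus on $\T$. Formula \eqref{eq:w} gives
$$
\int_\T Fu\,w_r\,dm=\int_\T\frac{Fu}{1-r\theta}\,dm+r\,\ov{\int_\T\frac{\widetilde F\bar u}{1-r\theta}\,dm}.
$$
By Lemmas \ref{l4} and \ref{l5}, the right-hand side is $\lesssim\|b\|_{\sigma^*}\|F\|_{L^1(\T)}$ in modulus, uniformly in $r$. Since $F$ is bounded and $b\in L^1(\sigma)$, Lemma \ref{l2} applies to $f=Fu$, and the left-hand side tends to $\Phi_b(F)$ as $r\to1$. Hence $\Phi_b$ extends from the dense subspace $X^\infty$ to $X^1$, and $\|\Phi_b\|\lesssim\|b\|_{\sigma^*}$.

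For the reverse inequality, part (i) and \eqref{eq:lower} give a function $b'$ with $\Phi_{b'}=\Phi_b$ and $\|b'\|_{\sigma^*}\lesssim\|\Phi_b\|$. If $\xi$ and $\xi'$ are nodes, then
$$
F=(1-\theta)\Bigl(\frac1{1-\bar\xi z}-\frac1{1-\bar\xi'z}\Bigr)\in X^\infty,\qquad \Phi_b(F)=b(\xi)-b(\xi'),
$$
and the same formula holds for $b'$. So $b-b'$ is constant, and $\|b\|_{\sigma^*}\lesssim\|\Phi_b\|$. \qed

\section{Proofs of Theorem 1$'$ and Corollary \ref{c1}}\label{s3}

\subsection{Proof of Theorem 1$'$}
An atomic series $f=\sum\lambda_ka_k$ converges in $L^1(\sigma)$, so $Tf=\sum\lambda_kTa_k$ in $\D$. By Lemma \ref{l3}, the operator $T:H^1_{at}(\sigma)\to X^1$ is bounded. It is injective because $Tf=f$ at the nodes. Let $\Phi\in(X^1)^*$, and let $b$ be the function in \eqref{eq:lower}. Then Theorem \ref{t1} gives
$$
\|\Phi\|\lesssim\|b\|_{\sigma^*}\le2\sup_a|\Phi(Ta)|\le2\|T^*\Phi\| .
$$
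An operator between Banach spaces whose adjoint is bounded below is surjective. Thus $T$ is an isomorphism, and its inverse is the restriction to the nodes. \qed

\subsection{Proof of Corollary \ref{c1}}
For $\theta=z^{2n}$ we have $\sigma=\mu_{2n}$, and \eqref{eq:A} holds with $A=1$. So $\|\Phi_\phi\|\asymp\|\phi\|_{\mu_{2n}^*}$ with absolute constants. The space $X^1$ is spanned by the monomials $z^{k+1}$, $0\le k\le2n-2$, and $\Phi_\phi(z^{k+1})=\gamma_k$. For polynomials $p=\sum p_jz^j$ and $q=\sum q_kz^k$ of degree less than $n$ we get $\Phi_\phi(zpq)=\sum\gamma_{j+k}p_jq_k$. Hence $\|\Gamma\|\le\|\Phi_\phi\|$ by the Cauchy--Schwarz inequality.

Conversely, by a theorem of L.~N.~Nikolskaya and Yu.~B.~Farforovskaya \cite{NF}, there is a function $\psi$ with $\|\psi\|_{L^\infty(\T)}\le3\|\Gamma\|$ and $\hat\psi(-k-1)=\gamma_k$ for $0\le k\le2n-2$. Then $\Phi_\phi(F)=\int F\psi\,dm$ on $X^1$, and so $\|\Phi_\phi\|\le3\|\Gamma\|$. \qed

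\end{document}
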